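\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{\mathcal A}
\def\L{\mathcal L}
\def\SS{\mathcal S}

\begin{document}
\title{A short proof of the upper bounds\\ for the length of non-associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guterman and Kudryavtsev proved that a unital algebra of dimension $n$ has length at most $2^{n-2}$, and that for a locally-complex algebra this can be lowered to the Fibonacci number $F_{n-1}$. We prove each bound in a few lines, by taking a longest linearly independent sequence whose terms obey the desired estimate and observing that it spans a subalgebra. Neither characteristic sequences nor fresh words are needed. The argument for the Fibonacci bound applies to all quadratic algebras over any field. We also verify that both bounds are attained.
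\end{abstract}

\section{Introduction}

Throughout, $\F$ is a field and $\A$ is a finite-dimensional $\F$-algebra with a unit $1\ne0$. Associativity is not assumed, and $\F$ is identified with $\F\cdot1$.

Fix a finite set $\SS\subseteq\A$. A {\em word of length} $d\ge1$ in $\SS$ is a product of $d$ elements of $\SS$, bracketed in any way. The only word of length $0$ is $1$. Let $\L_d=\L_d(\SS)$ be the subspace spanned by the words of length at most $d$. We say that $\SS$ {\em generates} $\A$ if the words in $\SS$ span $\A$.

\begin{definition}
The {\em length} $l(\SS)$ of a generating set $\SS$ is the least $d\ge0$ for which $\L_d(\SS)=\A$. The {\em length} $l(\A)$ of the algebra is the largest value of $l(\SS)$ over its generating sets.
\end{definition}

For associative algebras one has $l(\A)<\dim\A$, and finer estimates are due to Paz~\cite{Paz} and Pappacena~\cite{Pap}. Without associativity the length can be exponential in the dimension. The exact bounds were found by Guterman and Kudryavtsev. In their statement $F_0=0$, $F_1=1$, $F_{i+1}=F_i+F_{i-1}$ are the Fibonacci numbers. Locally-complex algebras are defined in Section~\ref{sec_lc}.

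\begin{theorem}[{\cite[Proposition 4.2, Theorem 6.3, Examples 4.3 and 6.5]{GK}}]\label{th_main}
Let $\dim\A=n>2$. Then $l(\A)\le2^{n-2}$. If $\A$ is locally-complex, then $l(\A)\le F_{n-1}$. For every $n>2$ both bounds are attained.
\end{theorem}

The proof in \cite{GK} records the jumps of $\dim\L_d$ in a {\em characteristic sequence}. Its terms are matched with {\em fresh} words, that is, words outside the span of all shorter ones. Factoring fresh words shows that every term greater than $1$ is a sum of two earlier terms. In the locally-complex case a further analysis is needed to make the two indices distinct. An induction along the sequence then gives the bounds. The same method was applied to quadratic algebras in \cite{GKquad}, and it also underlies \cite{GKval,GKsteady}. By a different route, through their geometric classification of nilpotent algebras, Kaygorodov, Khrypchenko and Lopes \cite[Corollary 39]{KKL} obtained a Fibonacci bound for complex anticommutative algebras.

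We give a direct, self-contained proof of Theorem~\ref{th_main}. Instead of finding where the spaces $\L_d$ grow and then estimating these places, we impose the estimate in advance: we take a longest linearly independent sequence with $e_i\in\L_{F_i}$, or with $e_i\in\L_{2^{i-1}}$ for $i\ge1$ in the general case. The recurrence for the bounds forces its span to be a subalgebra, and so the sequence is a basis. No word has to be factored, and no $e_i$ has to be of the least possible length.

The results themselves are not new, and the extremal algebras below are those of \cite{GK}. Enlarging an independent set until its span is closed under multiplication is a standard device. Its closest relatives in \cite{GK} are two stabilization criteria for the chain $\L_d$: Proposition 2.8, described there as folklore, and Proposition 5.3, for locally-complex algebras. Bases of words adapted to a characteristic sequence appear in \cite[Section 5]{GKval}. What we add is the observation that a single maximal choice replaces this apparatus in the proof of the bounds.

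Section~\ref{sec_prop} collects the elementary facts that we use. Section~\ref{sec_gen} treats arbitrary algebras. Section~\ref{sec_lc} treats locally-complex algebras, can be read without Section~\ref{sec_gen}, and ends with the refinements of the bounds given in \cite{GK}.

\section{Properties of the length in the non-associative case}\label{sec_prop}

The spaces $\L_d$ increase with $d$, and $\SS\subseteq\L_1$. Lengths add when words are multiplied, so
\begin{equation}\label{eq_mult}
\L_a\cdot\L_b\subseteq\L_{a+b}\qquad(a,b\ge0).
\end{equation}
Apart from this, the upper bounds use only the following fact.

\begin{lemma}\label{lem_closed}
Let $\SS$ generate $\A$, and let $V$ be the span of elements $e_0=1,e_1,\ldots,e_m$. If $V$ contains $\SS$ and all the products $e_ie_j$, then $V=\A$.
\end{lemma}
\begin{proof}
By bilinearity $V$ is closed under multiplication. As it contains $1$ and $\SS$, it contains every word in $\SS$.
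\end{proof}

The next lemma is needed only for the examples.

\begin{lemma}\label{lem_lower}
Let $e_0=1,e_1,\ldots,e_{n-1}$ be a basis of $\A$, and let $0=c_0<c_1\le\cdots\le c_{n-1}$ be integers. Suppose that each product $e_ie_j$ is a scalar multiple of some $e_t$ with $c_t\le c_i+c_j$, and that $\SS=\{e_i: c_i=1\}$ generates $\A$. Then $l(\A)\ge c_{n-1}$.
\end{lemma}
\begin{proof}
By induction on $d$, a word of length $d$ in $\SS$ is a scalar multiple of some $e_t$ with $c_t\le d$. Hence $e_{n-1}\notin\L_d$ for $d<c_{n-1}$.
\end{proof}

\section{Upper bound for arbitrary algebras}\label{sec_gen}

\begin{theorem}\label{th_gen}
If $\dim\A=n\ge2$, then $l(\A)\le2^{n-2}$.
\end{theorem}
\begin{proof}
Let $\SS$ generate $\A$. Put $c_0=0$ and $c_i=2^{i-1}$ for $i\ge1$. Take a longest linearly independent sequence $e_0=1,e_1,\ldots,e_m$ with $e_i\in\L_{c_i}$ for all $i$, and let $V$ be its span. Then $\L_{c_{m+1}}\subseteq V$, since otherwise the sequence could be extended. So $V$ contains $\SS$, and by \eqref{eq_mult} it contains every $e_ie_j$, because $c_i+c_j\le2c_m\le c_{m+1}$. By Lemma~\ref{lem_closed}, $V=\A$. Thus $m=n-1$ and $\A=V\subseteq\L_{2^{n-2}}$.
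\end{proof}

The bound is attained over every field.

\begin{example}[{\cite[Example 4.3]{GK}}]\label{ex_gen}
Let $\A$ have the basis $e_0=1,e_1,\ldots,e_{n-1}$, where $n\ge2$. Put $e_i^2=e_{i+1}$ for $1\le i\le n-2$, and let the remaining products $e_ie_j$ with $i,j\ge1$ vanish. The element $e_1$ generates $\A$, and Lemma~\ref{lem_lower} applies with $c_i=2^{i-1}$ for $i\ge1$. Together with Theorem~\ref{th_gen} this gives $l(\A)=2^{n-2}$.
\end{example}

\section{Upper bound for locally-complex algebras}\label{sec_lc}

\begin{definition}
An algebra $\A$ over $\F$ is {\em quadratic} if $x^2\in\F+\F x$ for all $x\in\A$. An algebra $\A$ over $\R$ is {\em locally-complex} \cite{BSS} if the unital subalgebra generated by any $x\in\A\setminus\R$ is isomorphic to $\C$.
\end{definition}

A locally-complex algebra is quadratic: for $x\notin\R$ the subalgebra generated by $x$ is two-dimensional, so $1,x$ is a basis of it. The Fibonacci bound of Theorem~\ref{th_main} is therefore a special case of the following statement.

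\begin{theorem}\label{th_fib}
If $\A$ is a quadratic algebra of dimension $n$, then $l(\A)\le F_{n-1}$.
\end{theorem}
\begin{proof}
Let $\SS$ generate $\A$. Take a longest linearly independent sequence $e_0=1,e_1,\ldots,e_m$ with $e_i\in\L_{F_i}$ for all $i$, and let $V$ be its span. Then $\L_{F_{m+1}}\subseteq V$, since otherwise the sequence could be extended. So $V$ contains $\SS$, and by \eqref{eq_mult} it contains $e_ie_j$ for $i\ne j$, because
\[F_i+F_j\le F_{m-1}+F_m=F_{m+1}.\]
It also contains $e_i^2\in\F+\F e_i$. By Lemma~\ref{lem_closed}, $V=\A$. Thus $m=n-1$ and $\A=V\subseteq\L_{F_{n-1}}$.
\end{proof}

The next example shows that equality occurs for locally-complex algebras, and so completes the proof of Theorem~\ref{th_main}.

\begin{example}[{\cite[Example 6.5]{GK}}]\label{ex_fib}
Let $\A$ be the real algebra with the basis $e_0=1,e_1,\ldots,e_{n-1}$, where $n\ge3$, in which
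\[e_i^2=-1\quad(1\le i\le n-1),\qquad e_ie_{i+1}=-e_{i+1}e_i=e_{i+2}\quad(1\le i\le n-3),\]
and the remaining products $e_ie_j$ with $i,j\ge1$ vanish. Any $x\notin\R$ has the form $\alpha+v$ with $\alpha\in\R$ and $v=\sum_{i\ge1}\beta_ie_i\ne0$. Here $v^2=-\sum\beta_i^2<0$, so $x$ generates $\R+\R v\cong\C$. Hence $\A$ is locally-complex. The set $\{e_1,e_2\}$ generates $\A$, and Lemma~\ref{lem_lower} applies with $c_i=F_i$. Together with Theorem~\ref{th_fib} this gives $l(\A)=F_{n-1}$.
\end{example}

The same argument gives the refinement \cite[Proposition 6.4]{GK} for large generating sets.

\begin{proposition}
Let $\A$ be a quadratic algebra of dimension $n$. Suppose that a generating set $\SS$ contains $k\ge1$ elements $a_1,\ldots,a_k$ that are linearly independent modulo $\F$. Then $l(\SS)\le F_{n-k+1}$.
\end{proposition}
\begin{proof}
For $k=1$ this follows from Theorem~\ref{th_fib}. For $k\ge2$ put $c_0=0$, $c_1=\cdots=c_k=1$, and $c_{i+1}=c_i+c_{i-1}$ for $i\ge k$. Take a longest linearly independent sequence $e_0=1,e_1,\ldots,e_m$ with $e_i\in\L_{c_i}$, and let $V$ be its span. The sequence $1,a_1,\ldots,a_k$ is one of the candidates, so $m\ge k$. Therefore $c_i+c_j\le c_{m+1}$ for distinct $i,j\le m$. As before, $V$ contains $\L_{c_{m+1}}$ and the squares $e_i^2$, so $V=\A$ by Lemma~\ref{lem_closed}. Hence $l(\SS)\le c_{n-1}=F_{n-k+1}$.
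\end{proof}

\begin{remark}
The termwise estimates \cite[Theorems 4.1 and 6.2]{GK} for the characteristic sequence $(m_0,\ldots,m_{n-1})$ of $\SS$ follow as well. The term $m_h$ is the least $d$ with $\dim\L_d\ge h+1$. Let $1\le h\le n-1$. In the proof of Theorem~\ref{th_gen} the independent elements $e_0,\ldots,e_h$ lie in $\L_{2^{h-1}}$, and in the proof of Theorem~\ref{th_fib} they lie in $\L_{F_h}$. So $m_h\le2^{h-1}$ for every algebra, and $m_h\le F_h$ for a quadratic one.
\end{remark}

\end{document}
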